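\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainprop}[maintheorem]{Proposition}
\newtheorem{maincor}[maintheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Pesin theory for transcendental attracting basins\\ without distortion estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Jov\'e's theorem that inverse branches exist and shrink along almost every backward orbit on the boundary of a simply connected attracting basin of a transcendental map. The proof consists of Cauchy's estimate, monotone convergence and Birkhoff's theorem, and needs no control of distortion. As an application, we show that the hypothesis on the singular values already forces the Lyapunov exponent to be positive, so that the hypotheses on the exponent can be removed from the theorem.
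\end{abstract}

\section{Introduction}

A {\em hyperbolic} dynamical system expands or contracts at a uniform rate, and its derivative describes it on neighbourhoods of a fixed size. {\em Pesin theory} \cite{Pesin} recovers part of this picture when the rates are known only on average. The price is that the size of the neighbourhood depends on the orbit, and that a null set of orbits is discarded.

For a rational map $f$ and an ergodic invariant probability with positive Lyapunov exponent, the basic result is due to Ledrappier \cite{Ledrappier}: along almost every backward orbit, the inverse branches of all the iterates are defined on one disk and contract it. We know of three ways of proving this. The first applies Koebe's distortion theorem to the iterated branches on a decreasing sequence of disks \cite[Sect.~11.2]{PU}. The second, due to Dobbs \cite[Sect.~2]{Dobbs}, uses the Lipschitz continuity of $|f'|$ to sum the distortion along the orbit. The third, due to Briend and Duval \cite{BD} (see also \cite[Sect.~3]{DD}), rests on a quantitative inverse function theorem.

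The last two methods need bounds on the derivatives of $f$, which are not available near an essential singularity. By adapting the first, Jov\'e \cite{Jove} extended the result to transcendental maps, for harmonic measure on the boundary of an attracting basin. To our knowledge, hers is the only proof in this setting. The purpose of this note is to give a simpler one.

\subsection*{Statement of results}

Distances, disks and the derivative $|f'|$ are spherical. Let $f$ be a meromorphic function with set of singular values $SV$. Let $U$ be a simply connected attracting basin with fixed point $p$, and let $\omega_U$ be its harmonic measure seen from $p$. Jov\'e's condition on the singular values is
\begin{equation}\label{SV}\tag{SV}
\int_{\partial U}\log\frac{1}{\dist(x,SV)}\,d\omega_U(x)<\infty .
\end{equation}
We will see in \eqref{eq-bound} that \eqref{SV} makes the negative part of $\log|f'|$ integrable, so that the {\em Lyapunov exponent}
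\[
\chi\coloneqq\int_{\partial U}\log|f'|\,d\omega_U\in(-\infty,+\infty]
\]
is defined. The following is \cite[Thm.~A]{Jove}, where $\chi$ is also assumed to be finite.

\begin{maintheorem}\label{teo:A}{\bf (Generic inverse branches for attracting basins)}
Let $U$ be a simply connected attracting basin of a meromorphic function $f\colon\mathbb{C}\to\Chat$. Suppose that \eqref{SV} holds and that $\chi>0$. Let $\{A_k\}_k$ be countably many measurable subsets of $\partial U$, each of positive harmonic measure. Then $\omega_U$-almost every $x_0\in\partial U$ admits a backward orbit $\{x_n\}_n\subset\partial U$ and a radius $r>0$ such that
\begin{enumerate}[label={\em(\alph*)}]
\item there are times $n_1<n_2<\cdots$ with $x_{n_k}\in A_k$;
\item for every $n$, the branch $F_n$ of $f^{-n}$ with $F_n(x_0)=x_n$ is defined on $D(x_0,r)$;
\item $\diam F_n(D(x_0,r))\to0$ as $n\to\infty$.
\end{enumerate}
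\end{maintheorem}

The idea is as follows. Inverse branches of $f$ near $\partial U$ omit a fixed disk around $p$. By Cauchy's estimate, their local Lipschitz constants are therefore bounded in terms of the distance to $SV$ alone, however fast $f$ grows. Condition \eqref{SV} says exactly that the logarithm of this bound is integrable. We may then shrink the disks under the integral sign, and the mean of the logarithm of the Lipschitz constant tends to $-\chi<0$. It only remains to multiply Lipschitz constants along the orbit.

This removes from the proof in \cite{Jove} the Koebe distortion theorem, the decreasing disks and their infinite product, the conversion of \eqref{SV} into a series, the Borel--Cantelli lemma, and the measure of the forward orbit of $SV$. There are no thresholds to choose, and the first few branches need no separate treatment.

Several ingredients are borrowed. That inverse branches omit a forward invariant set is a classical observation of Fatou--Julia theory. Lipschitz constants of single branches are multiplied along the orbit in \cite{BD}. Shrinking the neighbourhood under the integral sign is a known device in random dynamics, see \cite[Sect.~3.1]{Malicet} and \cite[Sect.~5.2]{BOS}, and Rivera-Letelier \cite[App.~A]{RL} used a related argument for forward orbits to avoid the Koebe principle. What we add is that Cauchy's estimate and \eqref{SV} supply the integrable majorant which this device requires.

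\subsubsection*{Application. Positivity of the Lyapunov exponent}

For rational maps one always has $\chi>0$ \cite{Przytycki}. For transcendental maps, Jov\'e \cite[Sect.~9.2]{Jove} obtains $\chi\geq0$ from \eqref{SV} together with conditions on the shape of $U$ and the growth of $f$. Our construction gives strict positivity without these conditions.

\begin{mainprop}\label{prop:B}{\bf (The Lyapunov exponent is positive)}
Let $U$ be a simply connected attracting basin of a meromorphic function $f$, with fixed point $p$. If \eqref{SV} holds, then
\[
\chi\ \geq\ \frac12\log\frac{2}{1+|f'(p)|}\ >\ 0 .
\]
\end{mainprop}

\begin{maincor}\label{corol:C}{\bf (One hypothesis suffices)}
The conclusions of Theorem \ref{teo:A} hold under \eqref{SV} alone. In particular, they hold for every simply connected attracting basin of a meromorphic function with finitely many singular values.
\end{maincor}

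\begin{remark*}
Jov\'e derives Theorem \ref{teo:A} from a stronger statement \cite[Thm.~4.1]{Jove}, which concerns almost every backward orbit and maps with countably many singularities. We prove that statement too (Theorem \ref{thm-pesin}), and all our arguments are written for this larger class of maps. Her separate theorem on parabolic basins and Baker domains \cite[Thm.~B]{Jove} is not considered here.
\end{remark*}

\begin{notation*}
The spherical metric is $|dz|/(1+|z|^2)$, so $\Chat$ has diameter $\pi/2$ and area $\pi$. For a point $z$, the symbol $|z|$ keeps its Euclidean meaning. A branch of $f^{-n}$ is a holomorphic map $F$ with $f^n\circ F=\mathrm{id}$; it is necessarily univalent.
\end{notation*}

\medskip
\noindent{\bf Structure of the paper.} Sections \ref{sect-prelim} and \ref{sect-setting} recall standard facts. Theorem \ref{teo:A} is proved in Section \ref{sect-pesin}, and the whole argument is in Section \ref{subsect-proof}. Proposition \ref{prop:B} is proved in Section \ref{sect-lyapunov}, which is not needed for Theorem \ref{teo:A}.

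\section{Preliminaries}\label{sect-prelim}

\subsection{Maps omitting a disk}

\begin{lemma}\label{lemma-cauchy}{\bf (Cauchy's estimate on the sphere)}
Let $B$ be a disk of radius $b\in(0,\pi/2)$. If $h\colon D(z,\rho)\to\Chat\smallsetminus B$ is holomorphic, then $|h'(z)|\leq 1/(b\rho)$.
\end{lemma}

\begin{proof}
Rotate the source and the target so that $z=0$ and $B$ is centred at $\infty$. Then $|h|\leq\cot b\leq 1/b$ on $\{|w|<\rho\}\subset D(0,\rho)$. Cauchy's estimate bounds the Euclidean derivative at $0$ by $1/(b\rho)$, and the spherical derivative at $0$ is no larger.
\end{proof}

\subsection{Backward orbits and Birkhoff's theorem}

Let $\mu$ be a Borel probability on a Borel set $X\subset\Chat$, invariant and ergodic under a Borel map $T\colon X\to X$ defined almost everywhere. The space of {\em backward orbits}
\[
\widetilde X\coloneqq\bigl\{\{x_n\}_{n\geq0}\subset X\colon\ T(x_{n+1})=x_n\text{ for all }n\geq 0\bigr\}
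\]
carries a unique Borel probability $\widetilde\mu$ under which every coordinate $x_n$ has law $\mu$. This measure is invariant and ergodic under the shift $\{x_n\}_n\mapsto\{x_{n+1}\}_n$. The construction is Rokhlin's {\em natural extension} \cite[Ch.~10, \S4]{CFS}. For the shift, Birkhoff's ergodic theorem reads as follows.

\begin{thm}\label{thm-birkhoff}{\bf (Birkhoff's theorem for backward orbits)}
If $u$ is a measurable function on $X$ whose positive part is $\mu$-integrable, then for $\widetilde\mu$-almost every backward orbit
\[
\frac1n\sum_{k=1}^n u(x_k)\longrightarrow\int_X u\,d\mu\in[-\infty,\infty).
\]
\end{thm}

The case of integral $-\infty$ follows from the usual one by considering $\max(u,-N)$. Taking indicator functions, we see that a given set of positive measure is visited infinitely often by almost every backward orbit.

\section{On the setting and the condition on singular values}\label{sect-setting}

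\subsection{Attracting basins in class $\mathbb{K}$}

The class $\mathbb{K}$ consists of the maps $f$ that are meromorphic in $\Omega=\Chat\smallsetminus E$ and in no larger set, where $E=E(f)$ is compact and at most countable; see \cite{BDH}. We exclude constants and M\"obius maps. The class contains the transcendental meromorphic functions and their iterates, so periodic basins are covered as well. The set $SV$ is the closure of the set of critical and asymptotic values, and $f$ is a covering over its complement. Thus, if a disk misses $SV$ and contains $f(y)$, it carries a branch of $f^{-1}$ sending $f(y)$ to $y$.

By an {\em attracting basin} we mean the Fatou component $U$ containing a fixed point $p$ with $|f'(p)|<1$. We write $\widehat\partial U$ for its boundary in $\Chat$, and $\partial U\coloneqq\widehat\partial U\cap\Omega$. We have $f(U)\subset U$, $f(\partial U)\subset\widehat\partial U$, and $f^n\to p$ in $U$.

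Let $U$ be simply connected, and let $\varphi\colon\D\to U$ be a Riemann map with $\varphi(0)=p$. Its radial limit $\varphi^*$ exists almost everywhere for the normalized Lebesgue measure $\lambda$ on $\partial\D$, and $\omega_U=\omega_U(p,\cdot)$ is the image of $\lambda$ under $\varphi^*$ (see \cite{GM}). This measure has no atoms, so $\omega_U(\partial U)=1$. The next fact is well known (compare \cite{DM}), and we recall its proof.

\begin{lemma}\label{lemma-ergodic}{\bf (Harmonic measure is invariant and ergodic)}
The map $f$ preserves $\omega_U$ and is ergodic with respect to it.
\end{lemma}

\begin{proof}
For a bounded Borel function $u$ on $\widehat\partial U$, put $Hu(z)\coloneqq\int u\,d\omega_U(z,\cdot)$, so that $(Hu)\circ\varphi$ is the Poisson integral of $u\circ\varphi^*$. If $u$ is continuous, then $Hu$ extends $u$ continuously, because $U$ is simply connected. The bounded harmonic function $(Hu)\circ f\circ\varphi$ then has radial limit $u\circ f\circ\varphi^*$ almost everywhere, whence $(Hu)\circ f=H(u\circ f)$. Thus $f$ maps $\omega_U(z,\cdot)$ to $\omega_U(f(z),\cdot)$, and $z=p$ gives invariance. If $A$ is an invariant set, $h\coloneqq H\mathbf 1_A$ satisfies $h=h\circ f^n\to h(p)$. So $h$ is constant, and $\mathbf 1_A\circ\varphi^*$ is constant almost everywhere.
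\end{proof}

\subsection{On the condition (SV)}\label{subsect-SV}

Condition \eqref{SV} is used in \cite{Jove} in the form $\sum_n\omega_U(\dist(\cdot,SV)<M^n)<\infty$ for $M\in(0,1)$. The two forms are equivalent, since for $c>0$ a function $v$ bounded below is integrable if and only if $\sum_n\omega_U(v>cn)<\infty$. We only use the integral.

By Beurling's estimate $\omega_U(D(s,t))\leq C\sqrt t$ (see \cite{GM}), the function $\log\dist(\cdot,s)$ is integrable for every $s\in\Chat$. Hence \eqref{SV} holds when $SV$ is finite, and it does not matter whether $\infty$ is counted as a singular value.

\section{Generic inverse branches. Theorem \ref{teo:A}}\label{sect-pesin}

Let $\widetilde{\omega_U}$ be the measure on backward orbits associated with $(\partial U,\omega_U,f)$. In terms of it, the result takes the following stronger form.

\begin{thm}\label{thm-pesin}{\bf (Inverse branches along almost every backward orbit)}
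Let $U$ be a simply connected attracting basin of $f\in\mathbb{K}$. Suppose that \eqref{SV} holds and that $\chi\in(0,+\infty]$. Then $\widetilde{\omega_U}$-almost every backward orbit $\{x_n\}_n$ admits a radius $r>0$ such that
\begin{enumerate}[label={\em(\roman*)}]
\item for every $n$, the branch $F_n$ of $f^{-n}$ with $F_n(x_0)=x_n$ is defined on $D(x_0,r)$, and $\diam F_n(D(x_0,r))\to0$ exponentially fast;
\item for every $\kappa\in(-\chi,0)$ there is $C>0$ such that $|F_n'(x_0)|<Ce^{\kappa n}$ for all $n$;
\item for every $r_0\in(0,r)$ there are infinitely many $m$ with $F_m(D(x_0,r))\subset D(x_0,r_0)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{teo:A}]
Almost every backward orbit satisfies (i) and, by Theorem \ref{thm-birkhoff}, visits each $A_k$ infinitely often. Such an orbit satisfies (a), (b) and (c). By inner regularity, these orbits contain a $\sigma$-compact set of full $\widetilde{\omega_U}$-measure. Its initial points form a $\sigma$-compact set of full $\omega_U$-measure.
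\end{proof}

\subsection{Proof of Theorem \ref{thm-pesin}}\label{subsect-proof}

\noindent{\em 1. The Lipschitz constant of one branch.}
Since $p$ is attracting, there is a disk $B=D(p,b)$ with $\overline B\subset U$ and $f(B)\subset B$. Put
\[
\delta(x)\coloneqq\dist(x,SV\cup B).
\]
As $B$ is at a positive distance from $\partial U$, condition \eqref{SV} says that $\log\delta\in L^1(\omega_U)$. By invariance, $\log(\delta\circ f)$ is also integrable, with the same integral.

In particular, $\delta(f(y))>0$ for almost every $y$. For such $y$, let $G_y$ be the branch of $f^{-1}$ on $D(f(y),\delta(f(y)))$ that sends $f(y)$ to $y$. For $\varepsilon\in(0,\frac12]$, let
\[
L_\varepsilon(y)\coloneqq\sup\bigl\{|G_y'(z)|\colon\ z\in D\bigl(f(y),\varepsilon\delta(f(y))\bigr)\bigr\}.
\]
This is continuous in $y$, because nearby points determine the same branch, and it decreases to $1/|f'(y)|$ as $\varepsilon\downarrow0$. The map $G_y$ omits $B$, since its domain misses $B$ and $f(B)\subset B$. So Lemma \ref{lemma-cauchy}, applied on the disks $D(z,\delta(f(y))/2)$, gives
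\begin{equation}\label{eq-bound}
\frac1{|f'(y)|}\leq L_\varepsilon(y)\leq\frac{2}{b\,\delta(f(y))}.
\end{equation}
The logarithm of the right-hand side is integrable. By monotone convergence,
\begin{equation}\label{eq-mct}
\ell_\varepsilon\coloneqq\int_{\partial U}\log L_\varepsilon\,d\omega_U\longrightarrow-\chi\qquad\text{as }\varepsilon\downarrow0 .
\end{equation}

\medskip
\noindent{\em 2. Composing the branches.}
Fix $\varepsilon$. Almost every backward orbit has $\delta(x_n)>0$ for all $n$, and we set
\[
\Lambda_n\coloneqq L_\varepsilon(x_1)\cdots L_\varepsilon(x_n),\qquad
\rho_n\coloneqq\frac{\varepsilon\delta(x_n)}{\Lambda_n}>0,
\]
with $\Lambda_0=1$. If $r\leq\rho_k$, then $r\Lambda_k\leq\varepsilon\delta(x_k)$. In that case $G_{x_{k+1}}$ is defined on $D(x_k,r\Lambda_k)$ with derivative at most $L_\varepsilon(x_{k+1})$, so it maps this disk into $D(x_{k+1},r\Lambda_{k+1})$. Hence
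\begin{equation}\label{eq-compose}
F_n=G_{x_n}\circ\dots\circ G_{x_1}\colon D(x_0,r)\to D(x_n,r\Lambda_n)
\quad\text{is defined whenever }0<r\leq\min_{k<n}\rho_k .
\end{equation}
Apply Theorem \ref{thm-birkhoff} to the functions $\log L_\varepsilon+\log(\delta\circ f)-\log\delta$ and $-\log|f'|$. Their integrals are $\ell_\varepsilon$ and $-\chi$, and their sums over $x_1,\dots,x_n$ are $\log(\rho_0/\rho_n)$ and $\log|F_n'(x_0)|$. Thus, for almost every backward orbit,
\begin{equation}\label{eq-rates}
\frac1n\log\rho_n\longrightarrow-\ell_\varepsilon,\qquad
\frac1n\log|F_n'(x_0)|\longrightarrow-\chi .
\end{equation}

\medskip
\noindent{\em 3. Conclusion.}
Since $\chi>0$, by \eqref{eq-mct} we can choose $\varepsilon$ with $\ell_\varepsilon<0$. Then $\rho_n\to\infty$ exponentially fast. Therefore
\[
r\coloneqq\min_{n\geq0}\rho_n>0,
\]
and $\Lambda_n\leq1/\rho_n\to0$ exponentially fast. Now (i) follows from \eqref{eq-compose}, and (ii) from the second limit in \eqref{eq-rates}.

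For (iii), take a countable base of open sets of $\Chat$. Almost every backward orbit starts in none of those of measure zero, and visits each of the others infinitely often. So a subsequence of $\{x_n\}_n$ converges to $x_0$, and (iii) follows from (i).\hfill$\square$

\begin{remark}
The only properties of $\omega_U$ that were used are its invariance, its ergodicity, and the fact that its support misses $\overline B$. Hence, if $f\in\mathbb K$ has an attracting fixed point, the same proof applies to every ergodic invariant probability on the Julia set that satisfies \eqref{SV} and has positive Lyapunov exponent.
\end{remark}

\section{Application: positive Lyapunov exponents. Proposition \ref{prop:B}}\label{sect-lyapunov}

Steps 1 and 2 above did not use the sign of $\chi$. If $\chi\leq0$, they produce branches $F_n$ whose images contain disks that shrink at an arbitrarily small exponential rate. We show that there is no room for such disks. As in the work of Lyubich \cite{Lyubich} and Freire, Lopes and Ma\~n\'e \cite{FLM} on rational maps, the reason is that the sphere has finite area. Here this enters through the classical length--area estimate for the Riemann map.

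Let $U$ be a simply connected attracting basin of $f\in\mathbb{K}$. Fix $t\in(0,1)$ and put
\[
a\coloneqq|f'(p)|,\qquad\theta\coloneqq\frac{1+at}{1+t}<1,\qquad K\coloneqq\varphi(\{|z|\leq t\}),\qquad d_n(x)\coloneqq\dist\bigl(x,f^{-n}(K)\bigr).
\]

\begin{lemma}\label{lemma-area}{\bf (Preimages of $K$ approach the boundary exponentially fast)}
For all $n\geq1$,
\[
\int_{\partial U}d_n^2\,d\omega_U\leq\frac{\theta^n}{2(1-\theta)} .
\]
\end{lemma}

\begin{proof}
The map $g\coloneqq\varphi^{-1}\circ f\circ\varphi\colon\D\to\D$ has $g(0)=0$ and $|g'(0)|=a$. The Schwarz--Pick lemma for $g(z)/z$ gives $|g(z)|\leq|z|\frac{a+|z|}{1+a|z|}\leq|z|$. Hence
\[
1-|g(z)|\geq(1-|z|)\,\frac{1+|z|}{1+a|z|}\geq\frac{1-|z|}{\theta}\qquad\text{for }t\leq|z|<1 .
\]
It follows that $|g^n(z)|\leq t$ when $|z|=1-\theta^n$. Indeed, otherwise $z,g(z),\dots,g^n(z)$ would all have modulus greater than $t$, and we would get $1-|g^n(z)|\geq1$, a contradiction.

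Thus $\varphi((1-\theta^n)\xi)\in f^{-n}(K)$ for every $\xi\in\partial\D$. Let $\varphi^\#$ be the norm of the derivative of $\varphi$ from the Euclidean to the spherical metric. By the Cauchy--Schwarz inequality,
\[
d_n(\varphi^*(\xi))^2\leq\Bigl(\int_{1-\theta^n}^1\varphi^\#(s\xi)\,ds\Bigr)^2\leq\frac{\theta^n}{1-\theta}\int_0^1\varphi^\#(s\xi)^2\,s\,ds .
\]
The mean of the last integral with respect to $\lambda$ is $\operatorname{area}(U)/(2\pi)\leq 1/2$.
\end{proof}

We also use Koebe's one-quarter theorem (see \cite[Ch.~I]{GM}): in the Euclidean metric, the image of a univalent map $h\colon\{|w-z|<\rho\}\to\mathbb C$ contains the disk of centre $h(z)$ and radius $\rho|h'(z)|/4$.

\begin{proof}[Proof of Proposition \ref{prop:B}]
By \eqref{eq-bound} we have $\chi>-\infty$, and we may assume that $\chi$ is finite. Then $\ell_\varepsilon$ is finite too. Take $\varepsilon\leq\frac12$ with $\varepsilon\pi/2<\dist(\partial U,K)$. Since $x_n$ has law $\omega_U$, Lemma \ref{lemma-area} and Fatou's lemma show that almost every backward orbit satisfies
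\begin{equation}\label{eq-fatou}
\liminf_{n\to\infty}\theta^{-n}d_n(x_n)^2<\infty .
\end{equation}
Fix an orbit satisfying \eqref{eq-rates} and \eqref{eq-fatou}, and let $R_n\coloneqq\min_{k<n}\rho_k$. By \eqref{eq-rates},
\[
\frac1n\log R_n\longrightarrow-\max(\ell_\varepsilon,0).
\]

By \eqref{eq-compose}, the branch $F_n$ is defined on $D(x_0,R_n)$. As $R_n\leq\varepsilon\delta(x_0)$, this disk misses $B$ and $K$, so its image misses $B$ and $f^{-n}(K)$. Rotate the sphere so that $p=\infty$. The disk and its image then lie in the bounded Euclidean disk $\Chat\smallsetminus B$, where the spherical and Euclidean metrics are comparable. Koebe's one-quarter theorem gives
\[
c\,R_n\,|F_n'(x_0)|\leq d_n(x_n),
\]
with $c>0$ depending only on $b$. Comparing exponential rates by means of \eqref{eq-rates} and \eqref{eq-fatou}, we obtain
\[
\max(\ell_\varepsilon,0)+\chi\geq\frac12\log\frac1\theta .
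\]
As $\varepsilon\downarrow0$, the left-hand side tends to $\max(\chi,0)$ by \eqref{eq-mct}. The right-hand side is positive, so $\chi\geq\frac12\log\frac{1+t}{1+at}$. Let $t\to1$.
\end{proof}

Corollary \ref{corol:C} follows from Theorem \ref{teo:A}, Proposition \ref{prop:B} and Section \ref{subsect-SV}. In the same way, the hypothesis on $\chi$ can be dropped from Theorem \ref{thm-pesin}.

\end{document}
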